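\documentclass[letterpaper,11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A Short Count of the 2-SAT Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Allen's theorem, conjectured by
Bollob\'as, Brightwell and Leader, that there are
$(1+o(1))2^{\binom{n+1}{2}}$ 2-SAT functions of $n$ variables.
It is an induction that deletes a bounded number of variables at a time.
The same argument yields the Ilinca--Kahn asymptotics for
odd-blue-triangle-free graphs.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ Boolean variables. The {\em literals} of a variable
$x$ are $x$ and $\bar x$, and a {\em clause} is a disjunction $a\vee b$ of
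literals of two different variables. A {\em formula} is a set of clauses, read
as their conjunction, and a {\em 2-SAT function} is a function defined by a
formula. Write $G(n)$ for the number of 2-SAT functions on $V$. (We allow the
empty formula, which changes $G(n)$ by 1.)

A formula is {\em unate} if it uses at most one literal of each variable. Such
a formula consists of exactly the clauses it implies. Indeed, we may suppose
its literals are all positive. It is then satisfied whenever at most one
variable is False, so it implies no clause with a negative literal; and if it
omits $x\vee y$, it is satisfied when just $x$ and $y$ are False. Thus distinct
unate formulae define distinct functions. We obtain all of them by choosing a
literal of each variable and a graph on $V$, and there are no repetitions among
graphs without isolated vertices. So, with $b(n)=2^{\binom{n+1}{2}}$, the number
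$U(n)$ of unate formulae satisfies
\begin{equation}\label{unate}
(1-n2^{1-n})b(n)\le U(n)\le \min\{b(n),G(n)\}.
\end{equation}

Bollob\'as, Brightwell and Leader \cite{BBL} proved that
$\log G(n)\sim n^2/2$, and conjectured that the lower bound in (\ref{unate})
is asymptotically the truth. Allen \cite{Allen} confirmed this:

\begin{thm}\label{SAT}
$G(n)=(1+o(1))2^{\binom{n+1}{2}}$.
\end{thm}

\noindent
Our purpose is to prove this briefly and from scratch. The error term we obtain
is $O(0.9^n)$.

Allen's proof uses the Regularity Lemma. Ilinca and Kahn \cite{IK} avoided
regularity by first finding the structure of almost all members of a class of
colored graphs, and then estimating how many functions correspond to each graph.
They later remarked that the case $k=2$ of their regularity approach to $k$-SAT
\cite{IK3} might be the easiest proof available. The analogue of
Theorem~\ref{SAT} for every fixed $k$ is now known, by work of Dong, Mani and
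Zhao \cite{DMZ} and of Balogh, Dong, Lidick\'y, Mani and Zhao \cite{BDLMZ}; it
rests on hypergraph containers, a Tur\'an-type theorem and a stability analysis.

All these proofs first establish an approximate structure and then make it
exact. Here there is only one stage. After a routine reduction, we show that
every non-unate formula has a set of 3, 4 or 30 variables that can be attached
to the others in exponentially fewer ways than the growth of $b(n)$ allows.

The argument also covers the colored graphs just mentioned. A graph with red and
blue edges is {\em odd-blue-triangle-free} (OBTF) if each of its triangles has
an even number of blue edges. Let $F(n)$ be the number of OBTF graphs on $V$.
With a few more lines we recover the second main result of \cite{IK}:

\begin{thm}\label{OBTF}
$F(n)=(1+o(1))2^{\binom{n+1}{2}-1}$.
\end{thm}

Several ingredients are borrowed, though we prove everything we use. Induction
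by deleting vertices goes back to \cite{KR,EKR}, and is the method of \cite{IK},
our closest predecessor. That paper also singles out pairs with few common
neighbors (its Lemma 3.4) and propagates information along triangles (its
Section 4). Elementary functions, and the use of a linear order on the literals,
come from \cite{BBL}. Counting irredundant formulae is an idea of \cite{IK3},
and the triangle in (b) below is also the key obstruction in \cite{DMZ,BDLMZ}.
Lemma~\ref{Lthin} uses the double count of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST}. What seems to be new is the choice of sets to delete, above all a
complete bipartite graph whose edges lie in few triangles.

Section~\ref{Sred} reduces the problem to one about formulae, and
Section~\ref{Smain} contains the main count. Theorems~\ref{SAT} and~\ref{OBTF}
are deduced in Sections~\ref{Sproof} and~\ref{Sobtf}, and Section~\ref{Sq}
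raises a question.

\mn
{\em Numerical usage.}
Logarithms are binary, $n$ is assumed large, and all $o(\cdot)$ and $O(\cdot)$
estimates are uniform in everything but $n$. A set of size $n$ has $2^{o(n)}$
subsets of size $O(n/\log n)$.

\mn
{\em Graph-theoretic usage.}
The neighborhood of $x$ is $\Gamma_x$. Subgraphs need not be induced. The
{\em leaves} of a $K_{1,3}$ are the vertices of its larger side.

\section{Reduction to formulae}\label{Sred}

Call a function or formula {\em elementary} if, on each pair of variables, it
implies at most one of the four possible clauses. Call a formula {\em reduced}
if it is elementary and none of its clauses is implied by the others. Let
$R(n)$ be the number of reduced formulae on $V$. Then, for $n\ge3$,
\begin{equation}\label{GR}
G(n)\le R(n)+2n^2G(n-1).
\end{equation}

To see this, note first that any minimal formula for an elementary 2-SAT
function is reduced. A non-elementary one, $f$, implies some clause $a\vee b$
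together with $a\vee\bar b$ or $\bar a\vee\bar b$. So there is a variable $x$
that, in all satisfying assignments, equals a fixed $\sigma$, which is a
constant or a literal of another variable. There are $2n^2$ choices for
$(x,\sigma)$, and $f$ is determined by these and the result of substituting
$\sigma$ for $x$. This result is a 2-SAT function of the other variables, since
a lone literal $a$ may be written $(a\vee y)\wedge(a\vee\bar y)$. Thus
(\ref{GR}) holds.

A reduced formula $\phi$ has at most one clause on each pair of variables. We
regard it as a graph on $V$, each edge of which carries one of four clauses. For
$S\subseteq V$, let $\phi-S$ consist of the clauses involving no variable of
$S$. We need only three facts about a reduced $\phi$:

\begin{enumerate}
\item[(a)] $\phi-S$ is a reduced formula on $V\sm S$;
\item[(b)] if $xyz$ is a triangle, then the clauses on $xy$ and $xz$ use the
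same literal of $x$;
\item[(c)] there is a linear order on the literals in which $a<b$ whenever
$\bar a\vee b\in\phi$.
\end{enumerate}

The first is immediate. If (b) fails, the two clauses are $x\vee a$ and
$\bar x\vee b$, which together imply $a\vee b$. As $\phi$ is elementary, its
clause on $yz$ must be $a\vee b$, and this clause is then redundant. For (c),
order the literals by the number of satisfying assignments that make them True,
breaking ties arbitrarily. If $\bar a\vee b\in\phi$, then every such assignment
for $a$ is one for $b$, while the converse fails because $\phi$ does not imply
$a\vee\bar b$.

\section{Non-unate formulae}\label{Smain}

Set $t=15$ and $\lambda=2(2t+1)3^t$. All that matters about $t$ is that
$\lambda<4^t$; in fact $\lambda<0.83\cdot4^t$. The heart of the proof is

\begin{thm}\label{MT}
The number of non-unate reduced formulae on $V$ is at most
\[
2^{o(n)}\left[\lambda^nR(n-2t)+12^nR(n-4)+7^nR(n-3)\right].
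\]
\end{thm}

\noindent
For fixed $s$ the ratio $b(n)/b(n-s)$ is of order $(2^s)^n$, so the three bases
should be compared with $4^t$, $16$ and $8$.

The idea is that, by (b), the clauses at a vertex are nearly determined by its
neighborhood and the rest of the formula, unless many of its edges lie in few
triangles. But such edges bring a saving of their own, since few vertices are
joined to both of their ends.

Let $m=\lceil n/\log n\rceil$. In a graph on $V$, call an edge {\em thin} if its
ends have fewer than $m$ common neighbors, and a subgraph {\em thin} if all its
edges are. A vertex is {\em bad} if it lies on at least $m$ thin edges, and
{\em good} otherwise.

\begin{lemma}\label{Lthin}
A graph on $V$ with a bad vertex contains a thin $K_{t,t}$ or a thin $K_{1,3}$
with good leaves.
\end{lemma}

\begin{proof}
Suppose there is no thin $K_{t,t}$, and let $\beta$ be the number of bad
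vertices. Counting pairs $(v,T)$, with $T$ a $t$-set all of whose members are
joined to $v$ by thin edges, gives
\[
\beta\binom{m}{t}\le(t-1)\binom{n}{t}.
\]
Hence $\beta=O(\log^tn)$, which is less than $m-3$. So at least three of the
thin edges at any bad vertex lead to good vertices.
\end{proof}

\begin{lemma}\label{Lgood}
Suppose we are given $S\subseteq V$ with $|S|\le2t$, the formula $\phi-S$, and,
for some $x\in S$, the set $N=\Gamma_x\sm S$. If $\phi$ is reduced and $x$ is
good, then there are at most $2^{o(n)}$ possibilities for the clauses joining
$x$ to $N$.
\end{lemma}

\begin{proof}
Let $H$ be the graph induced on $N$, which is known from $\phi-S$. If $zz'$ is
an edge of $H$, then by (b) the clause on $xz'$ takes its literal of $x$ from
the clause on $xz$, and its literal of $z'$ from the clause on $zz'$. So it is
enough to specify one clause for each component of $H$.

If $z\in N$ and $xz$ is not thin, then $z$ has degree at least $m-2t$ in $H$.
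As $x$ is good, this applies to all but at most $m$ vertices of $N$. Thus $H$
has at most $m+n/(m-2t)=o(n)$ components, and there are at most $4^{o(n)}$
possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Every non-unate reduced $\phi$ has a set $S\subseteq V$ of one of the following
types:

\begin{enumerate}
\item[I.] $S=X\cup Y$, where $X,Y$ are the sides of a thin $K_{t,t}$;
\item[II.] $S=X\cup Y$, where $X=\{x\}$ and $Y$ are the sides of a thin
$K_{1,3}$ with good leaves;
\item[III.] $S$ consists of three good vertices with no common neighbor.
\end{enumerate}

\noindent
If some vertex is bad, this is Lemma~\ref{Lthin}. Otherwise, take edges $xy$ and
$xy'$ whose clauses use opposite literals of $x$. If $z$ were a common neighbor
of $x,y,y'$, then by (b) the clause on $xz$ would use both literals of $x$. So
$\{x,y,y'\}$ is of type III.

For types I and II, let $Z$ be the set of vertices outside $S$ with neighbors in
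both $X$ and $Y$. Each of these is a common neighbor of the ends of a thin edge
between $X$ and $Y$, so $|Z|\le t^2m$. For type III let $Z=\emptyset$. Put
$W=V\sm(S\cup Z)$. We specify $\phi$ by choosing:

\mn
(i) $S$ (with its sides, if any), $Z$, and the clauses inside $S$ or between $S$
and $Z$;

\mn
(ii) $\phi-S$;

\mn
(iii) the clauses between $S$ and $W$.

\mn
There are $2^{o(n)}$ choices in (i), since $|S|=O(1)$ and $|Z|=O(m)$, and by (a)
at most $R(n-|S|)$ in (ii). It remains to bound the number of choices in (iii),
for the three types, by $2^{o(n)}$ times $\lambda^n$, $12^n$ and $7^n$
respectively.

\mn
{\em Type I.}
Take an order as in (c), and specify its restriction to the literals of $S$, in
$O(1)$ ways. For each $z\in W$, choose a side, say $X$, that contains
$\Gamma_z\cap S$. Then choose the position of the literal $z$ among the $2t$
literals of $X$, in one of $2t+1$ ways. For each of these literals $a$ we now
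know whether $z<a$ or $a<z$, and by (c) this excludes one of the clauses
$\bar a\vee z$ and $\bar z\vee a$. So each pair $xz$ with $x\in X$ is either a
non-edge or carries one of two known clauses. In all there are at most
$2(2t+1)3^t=\lambda$ choices for each $z$.

\mn
{\em Type II.}
Each $z\in W$ is either joined to $x$, by one of 4 clauses, and to nothing in
$Y$; or it is not joined to $x$, and $\Gamma_z\cap Y$ is one of 8 sets. This
gives 12 choices for each $z$. We then know $\Gamma_y\sm S$ for every $y\in Y$,
and Lemma~\ref{Lgood} leaves $2^{o(n)}$ choices for the remaining clauses.

\mn
{\em Type III.}
For each $z\in W$, the set $\Gamma_z\cap S$ is one of the 7 proper subsets of
$S$. Given these sets, Lemma~\ref{Lgood} leaves $2^{o(n)}$ choices for the
clauses.
\end{proof}

\section{Proof of Theorem \ref{SAT}}\label{Sproof}

For nonnegative numbers $a_n$ and a constant $\theta\in(0,1)$,
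\begin{equation}\label{rec}
a_n\le1+O(\theta^n)\Bigl(1+\max_{k<n}a_k\Bigr)
\quad\mbox{implies}\quad a_n\le1+O(\theta^n).
\end{equation}
Indeed, the coefficient $O(\theta^n)$ is at most $1/2$ beyond some $n_0$, so by
induction no $a_n$ exceeds $\max\{3,a_0,\ldots,a_{n_0}\}$; and the conclusion
follows from this bound and the hypothesis.

Set $r(n)=R(n)/b(n)$ and $g(n)=G(n)/b(n)$. Since
$b(n-s)/b(n)=2^{\binom s2-sn}$, Theorem~\ref{MT} and the bound $U(n)\le b(n)$
give
\[
r(n)\le1+2^{o(n)}\left[(\lambda/4^t)^n+(12/16)^n+(7/8)^n\right]\max_{k<n}r(k).
\]
So $r(n)\le1+O(0.9^n)$ by (\ref{rec}). Next, (\ref{GR}) says that
\[
g(n)\le r(n)+2n^22^{-n}g(n-1),
\]
and a second use of (\ref{rec}) gives $g(n)\le1+O(0.9^n)$. The matching lower
bound is in (\ref{unate}).\qed

\section{Proof of Theorem \ref{OBTF}}\label{Sobtf}

A colored graph is {\em blue-bipartite} if $V$ can be split into two (possibly
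empty) parts so that an edge is blue exactly when it joins different parts. Such
graphs are OBTF. Each is determined by the unordered split and the uncolored
graph, and a connected one has only one split. As almost all graphs are
connected, their number lies between $(1-o(1))b(n)/2$ and $b(n)/2$.

We claim (following the idea of \cite[Lemma 3.7]{IK}) that an OBTF graph in
which any five vertices have a common neighbor is blue-bipartite. Given a closed
walk of length five, take a common neighbor $z$ of its vertices. Adding up the
blue edges of the five triangles formed by $z$ and the steps of the walk shows
that the walk has an even number of blue steps. Now fix a vertex $v$ and, for
each $u\in V$, a walk of length two from $v$ to $u$. Split $V$ according to the
parity of the number of blue steps in these walks. An edge $uu'$ and the walks
to $u$ and $u'$ form a closed walk of length five, so $uu'$ is blue exactly when
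$u$ and $u'$ lie in different parts. This proves the claim.

By the claim and Lemma~\ref{Lthin}, an OBTF graph that is not blue-bipartite has
a set $S$ of type I or II, or a set $S$ of five good vertices with no common
neighbor. We count as in the proof of Theorem~\ref{MT}, with colors in place of
clauses. Deleting vertices preserves the OBTF property, and Lemma~\ref{Lgood}
still holds, because the colors of two edges of a triangle determine the third.
The number of choices for each $z\in W$ is now at most $2\cdot3^t$ for type I
(no order is needed), $2+8$ for type II, and $31$ in the last case. Hence
\[
F(n)\le b(n)/2+2^{o(n)}\left[(2\cdot3^t)^nF(n-2t)+10^nF(n-4)+31^nF(n-5)\right].
\]
Applying (\ref{rec}) with $a_n=2F(n)/b(n)$ and $\theta=0.97>31/32$ finishes the
proof.\qed

\section{Questions}\label{Sq}

The argument above is special to $k=2$, most visibly in its use of (c). It would
be pleasant to have something comparable for longer clauses.

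\begin{question}
For fixed $k\ge3$, can the asymptotic formula $2^{n+\binom nk}$ for the number
of $k$-SAT functions {\rm \cite{IK3,BDLMZ}} be proved by deleting boundedly many
variables at a time, without regularity or containers?
\end{question}

\end{document}
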